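# The dichromatic lens problem: sharp aperture, sharp thickness threshold, and global uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Sabra asked when a single homogeneous lens can refract two colours, with indices $1<n_r<n_b$, from a point source into a fixed direction $e$. The known existence results are local. We solve the problem globally, in every dimension. A lens exists for an aperture $\Omega$ if and only if $e\in\operatorname{int}\Omega$ and $\omega\cdot e>1/n_r$ on $\Omega$. Every solution is real analytic, rotationally symmetric, and determined by its two vertices. We also determine exactly which vertices occur: the borderline thickness admits no solution.

## 1. The problem and the results

### 1.1 Problem B

Let $N\ge2$, and let $e$ be the last coordinate vector of $\mathbb R^N=\mathbb R^{N-1}\times\mathbb R$. The source is at the origin. An *aperture* $\Omega\subset S^{N-1}$ is the image, under a smooth chart, of a compact convex subset of $\mathbb R^{N-1}$ with nonempty interior. A *cap* is a spherical cap centred at $e$.

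An *element* is a pair $\zeta=(P,\nu)$ consisting of a point $P\neq0$ and a unit normal $\nu$. Its direction is $\omega=\operatorname{dir}\zeta=P/|P|$. Given constants $C_r,C_b$, for $j\in\{r,b\}$ let $m_j$ be the unit vector such that $n_jm_j-\omega$ is a positive multiple of $\nu$ (Snell's law). Put

$$\ell_j=\frac{C_j-|P|+P\cdot e}{n_j-m_j\cdot e},\qquad Q_j=P+\ell_jm_j .$$

The element is *admissible* if $\omega\cdot\nu>0$, and $\ell_j>0$ and $n_jm_j\cdot e\ge1$ for both $j$. The last condition excludes total reflection.

A positive function $\rho\in C^2(\Omega)$ defines a front face with elements $\zeta(\omega)=(\rho(\omega)\omega,\nu(\omega))$, where $\nu$ is the outer normal. The back face that collimates colour $j$ is $f_j=Q_j\circ\zeta$. The following is the problem of [GS, §5], posed there for $N=2,3$.

> **Problem B.** Find $\rho,C_r,C_b$ and a $C^1$ map $\varphi:\Omega\to\Omega$ such that every $\zeta(\omega)$ is admissible, $f_r$ and $f_b$ have a normal at each point (that is, they are immersions), and $f_r=f_b\circ\varphi$.

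Every solution has $e\in\Omega$ and $C_j=(n_j-1)d_0$, where $d_0$ is the axial thickness ([GS]; see Lemma 1). Put

$$\rho_0=\rho(e),\quad k=\frac{\rho_0}{d_0},\quad \Delta_j=\frac{n_j}{n_j-1},\quad A=\Delta_r,\quad B=\Delta_b,\quad k_*=\frac{(A-B)^2}{4AB}.$$

Thus $A>B>1$.

### 1.2 Previous results

Gutiérrez and Sabra [GS] proved that $e\in\Omega$ is necessary. For $N=2$ they proved that $k\le k_*$ is necessary, and that for small $k$ a solution exists on some small aperture.

Al Masri, Najjar, Sabra, Said and Sattouf [ANSSS] improved the underlying theorem on functional differential equations. They enlarged the parameter range for planar local existence, showed that their lens is symmetric, and deduced existence for $N=3$. Their theorem is local and assumes $|\varphi'(0)|<1$, which requires $k<k_*$.

In both papers the uniqueness theorem is local and concerns the functional differential equation with prescribed initial derivative. Local analytic planar lenses for a related problem with finite foci were obtained in [vBO].

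### 1.3 New results

**Theorem A.** *Let $N\geq 2$. Problem B has a solution on $\Omega$ if and only if*

$$e\in\operatorname{int}\Omega\qquad\text{and}\qquad \omega\cdot e>\frac1{n_r}\quad\text{for all }\omega\in\Omega .$$

*In that case there is a solution for every $(\rho_0,d_0)$ with $k$ sufficiently small.*

**Theorem B.** *Let $N\ge2$.*

1. *Every solution has $k<k_*$. In particular there is no solution with $k=k_*$.*
2. *Every solution, on any aperture, is the restriction of a real-analytic, rotationally symmetric solution on a closed cap. Two solutions with the same $(\rho_0,d_0)$ agree wherever both are defined.*
3. *Every $(\rho_0,d_0)$ with $k<k_*$ is realised on all sufficiently small caps.*

The new results are Theorem A and parts 1 and 2 of Theorem B. In view of [ANSSS], I claim no novelty for part 3; it is proved because the construction is needed.

The limiting half-angle $\arccos(1/n_r)$ does not depend on $n_b$, and is about $48.2^\circ$ for $n_r=1.5$. Snell's law alone gives only twice this angle as a bound.

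The proofs study the map that traces a red ray forwards and a blue ray backwards. This alternating tracing goes back to Schulz [S]. The main new tools are an exact Lyapunov function (§4), a four-point inequality (§3), and a singular limit as $k\to0$ (§8).

## 2. The ray map

Let $\mu_j$ be the unit vector in the direction of $n_jm_j-e$, and put $\Phi_j(P,\nu)=(Q_j,\mu_j)$. The definition of $\ell_j$ says that

$$|P|+n_j\ell_j-Q_j\cdot e=C_j. \tag{1}$$

The map $\Phi_j$ is an analytic diffeomorphism onto an open set. Indeed, $\mu_j$ determines $m_j$. Then (1) determines $\ell_j$, since $\ell\mapsto|Q_j-\ell m_j|+n_j\ell$ increases at rate at least $n_j-1$. Finally $P$ and $\nu$ are determined.

Differentiating (1), and using $d\ell_j=m_j\cdot(dQ_j-dP)$, gives

$$(n_jm_j-e)\cdot dQ_j=(n_jm_j-\omega)\cdot dP. \tag{2}$$

Define $T=\Phi_b^{-1}\circ\Phi_r$ on its natural open domain. It is an injective analytic local diffeomorphism. By (2), it preserves the form $\nu\cdot dP$ up to a positive factor. It commutes with the group $O(N-1)$ of orthogonal maps fixing $e$. Let $R\in O(N-1)$ be the map acting as $-I$ on $e^\perp$.

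**Lemma 1.** *For any solution, $e\in\Omega$, and $e$ is the only fixed point of $\varphi$. Moreover $\zeta(e)=(\rho_0e,e)$, $C_j=(n_j-1)d_0$ for some $d_0>0$, and*

$$T\circ\zeta=\zeta\circ\varphi. \tag{3}$$

*Proof.* By (2), $\mu_j$ is normal to the immersion $f_j$. Since $f_r=f_b\circ\varphi$, we have $\mu_r=\pm\mu_b\circ\varphi$, with a constant sign on $\Omega$.

As in [GS], Brouwer's theorem gives a fixed point. At any fixed point $\omega$ we have $\ell_r=\ell_b=:d_0$ and $m_r=m_b=:m$. Both vectors $n_jm-\omega$ are positive multiples of $\nu$, so $m=\omega=\nu$. The two vectors $n_jm-e$ are parallel, so $m=\pm e$, and admissibility gives $m=e$. Hence the sign above is $+$, which proves (3). The values of $C_j$ follow from (1). ∎

From now on $C_j=(n_j-1)d_0$. Write $P=(x,u)$ and $Q=(y,v)$, and write $\nu$ and $\mu$ as positive multiples of $(-\xi,1)$ and $(\eta,1)$. We use coordinates $z=(x,u-\rho_0,\xi)$ near the axial element, in which $O(N-1)$ acts linearly.

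To first order at $z=0$, the map $\Phi_j$ is given by

$$\eta=\frac{\Delta_j-1}{\rho_0}x-\xi,\qquad m_j=\Big(\frac{\eta}{\Delta_j},1\Big),\qquad y=x+\frac{d_0}{\Delta_j}\eta,\qquad v=u+d_0. \tag{4}$$

Therefore $DT(0)$ fixes the $u$-coordinate. In the variables $x$ and $\eta=(A-1)x/\rho_0-\xi$ it acts by

$$\tilde x=x-d_0\frac{A-B}{AB}\eta,\qquad \tilde\eta=\eta+\frac{A-B}{\rho_0}\tilde x. \tag{5}$$

This $2\times2$ block has characteristic polynomial $\lambda^2+\tau\lambda+1$, where $\tau=4k_*/k-2>-2$. Its roots are real exactly when $k\le k_*$. They are then $-q$ and $-1/q$, where

$$0<q\le1,\qquad q+q^{-1}=\frac{4k_*}{k}-2. \tag{6}$$

Near the axis, write the front face of a solution as $u=u(x)$, and use $x$ as the coordinate on $\Omega$. Let $M=D\varphi(0)$, and let $y_j(x)$ be the horizontal part of $f_j$.

**Lemma 2.** *Every solution has $k\le k_*$ and $e\in\operatorname{int}\Omega$. The matrix $M$ is symmetric, with eigenvalues in $\{-q,-1/q\}$, and*

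$$Dy_r(0)=\frac{AI-BM}{A-B}>0,\qquad Dy_b(0)=\frac{AM^{-1}-BI}{A-B}<0. \tag{7}$$

*Proof.* On the front face, $\xi=\nabla u$. Differentiating (3) and using (5) gives

$$M=I-d_0\frac{A-B}{AB}\Big(\frac{A-1}{\rho_0}I-D^2u(0)\Big),\qquad M^2+\tau M+I=0. \tag{8}$$

This is valid even if $e\in\partial\Omega$, because $\Omega$ is the closure of its interior. So $M$ is symmetric. Its eigenvalues are real, which forces $k\le k_*$ and $\tau\ge2$. Formula (7) follows from (4), (8) and $y_r=y_b\circ\varphi$.

The tangent cone of $\Omega$ at $e$ is a closed convex cone with nonempty interior, and $M$ maps it into itself. If $w$ is an interior point of this cone, then so is $w+\tau Mw+M^2w=0$. Hence the cone is the whole space, and $e\in\operatorname{int}\Omega$. ∎

For points $P=(x,u)$ and $Q=(y,v)$, put $h=v-u$, $\sigma=|Q-P|-h$ and $g=|P|-u$. Define

$$G_j=\frac{|P|+n_j|Q-P|-v}{n_j-1}-d_0=h+\Delta_j\sigma+(\Delta_j-1)g-d_0. \tag{9}$$

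By (1), $G_j(P,Q_j)=0$ for admissible elements.

## 3. The borderline case: proof of Theorem B(1)

Suppose a solution has $k=k_*$. Scale so that $d_0=1$ and $\rho_0=k_*$. By Lemma 2, $M=-I$, and (8) gives

$$D^2u(0)=\frac{2AB(A+B-2)}{(A-B)^2}I>0.$$

Thus $u\ge k_*$ near $0$.

Near the axis, $f_r$ and $f_b$ parametrize the same graph $v=v(y)$. This graph is $C^2$, since its normal is $C^1$. Regard $G_j$ as a $C^2$ function of $(x,y)$ by placing $P$ and $Q$ on the two faces.

By (1) and Snell's law, $G_j$ and $\nabla_yG_j$ vanish on $y=y_j(x)$. By (9), $D_xD_yG_j(0,0)=-\Delta_jI$. Differentiating $\nabla_yG_j(x,y_j(x))=0$ therefore gives

$$D_y^2G_j(0,0)=\Delta_j\,Dy_j(0)^{-1}.$$

By (7), near the origin $G_r$ is convex in $y$ and $G_b$ is concave in $y$. Hence $G_r\ge0\ge G_b$ there, and so

$$\Sigma:=\tfrac12\big[G_r(x,y)+G_r(-x,-y)-G_b(-x,y)-G_b(x,-y)\big]\ge0. \tag{10}$$

The terms $h-d_0$ in (9) cancel exactly in $\Sigma$. This permits a fourth-order expansion even though the faces are only $C^2$.

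Take $x=(A-B)\varepsilon e_1$ and $y=(A+B)\varepsilon e_1$, where $e_1\perp e$ is a unit vector. At all four pairs in (10) we have $h=1-H\varepsilon^2+o(\varepsilon^2)$, with the same constant $H$. The horizontal distance is $2B\varepsilon$ for the red pairs and $2A\varepsilon$ for the blue pairs. Therefore

$$\sigma_{\rm red}=2B^2\varepsilon^2+2B^2(H-B^2)\varepsilon^4+o(\varepsilon^4),$$

$$\sigma_{\rm blue}=2A^2\varepsilon^2+2A^2(H-A^2)\varepsilon^4+o(\varepsilon^4).$$

Also $g(\pm x)=2AB\varepsilon^2+o(\varepsilon^2)$. Since $u\ge k_*$, we have more precisely

$$g(\pm x)\le\sqrt{k_*^2+|x|^2}-k_*=2AB\varepsilon^2-\frac{8A^3B^3}{(A-B)^2}\varepsilon^4+O(\varepsilon^6).$$

By (7), $y-y_r(x)=o(\varepsilon)$, so $G_r(x,y)=o(\varepsilon^2)$. By (9), this gives $H=2AB(A+B-1)$.

Substitute these expansions in (10), where $g(\pm x)$ have the positive coefficient $(A-B)/2$. The $\varepsilon^2$ terms cancel, and we obtain

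$$\Sigma\le-2AB(A-B)\Big[H-A^2-AB-B^2+\frac{4A^2B^2}{(A-B)^2}\Big]\varepsilon^4+o(\varepsilon^4).$$

The bracket is positive, because $H>2A^2>A^2+AB$ and $4A^2B^2/(A-B)^2>B^2$. This contradicts (10). ∎

From now on $k<k_*$, so $q<1$.

## 4. A Lyapunov function

Fix a unit vector $e_1\perp e$, and write $[t]=\sin t\,e_1+\cos t\,e$. An element is *planar* if $P$ and $\nu$ lie in the span of $e_1$ and $e$. The map $T$ preserves planarity. For planar elements, $x$ and $y$ denote scalar coordinates along $e_1$.

For $|\theta|\le\pi/2$ put

$$\theta_j=\arcsin\frac{\sin\theta}{n_j},\qquad \delta_j(\theta)=\theta-\theta_j .$$

The functions $\delta_j$ are odd, $\delta_j(\pi/2)=\arccos(1/n_j)$, and $0<\delta_r'<\delta_b'<1$ on $(-\pi/2,\pi/2)$. The identity

$$\tan\frac{a-a'}2=\frac{\sin a-\sin a'}{\cos a+\cos a'} \tag{11}$$

gives $\Delta_j\tan(\delta_j(\theta)/2)=\sin\theta/(\cos\theta+\cos\theta_j)$. Hence

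$$A\tan\frac{\delta_r(\theta)}2>B\tan\frac{\delta_b(\theta)}2\qquad(0<\theta\le\pi/2). \tag{12}$$

Consider an admissible planar element $P=\rho[t]$, $\nu=[t-\theta]$, with $0\le t<\pi$ and $|\theta|<\pi/2$. Then $m_r=[\alpha]$ and $m_b=[-\beta]$, where

$$\alpha=t-\delta_r(\theta),\qquad\beta=\delta_b(\theta)-t. \tag{13}$$

Admissibility gives $|\alpha|\le\delta_r(\pi/2)$ and $|\beta|\le\delta_b(\pi/2)$.

Suppose $\tilde\zeta$ is another such element and $T\zeta=R\tilde\zeta$. Then the red ray from $\zeta$ and the blue ray from $R\tilde\zeta$ end at a common point $(y,v)$. They have a common normal $[\gamma]$ there, with $|\gamma|\le\pi/2$. By Snell's law,

$$\alpha=\delta_r(\gamma),\qquad\tilde\beta=\delta_b(\gamma). \tag{14}$$

Define

$$V(\zeta)=\rho-Ax\Big(\tan\frac t2-\tan\frac\alpha2\Big),\qquad x=\rho\sin t .$$

**Lemma 3.** *If $T\zeta=R\tilde\zeta$ as above and $t,\tilde t,\alpha,\tilde\alpha>0$, then $V(\zeta)>V(\tilde\zeta)$.*

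*Proof.* Consider a ray of colour $j$ from $\rho[t]$ to $(y,v)$, with direction $[\vartheta]$ and with $t$ of either sign. For this ray, $g=x\tan(t/2)$, $\sigma=(y-x)\tan(\vartheta/2)$ and $h=v-\rho+g$. The equation $G_j=0$ therefore reads

$$\rho-\Delta_jx\Big(\tan\frac t2-\tan\frac\vartheta2\Big)=v-d_0+\Delta_jy\tan\frac\vartheta2 .$$

Apply this to both rays. Since $t,\alpha>0$, we have $y,\gamma,\tilde\beta>0$. By (12) and (14),

$$V(\zeta)=v-d_0+Ay\tan\frac\alpha2>v-d_0+By\tan\frac{\tilde\beta}2=\tilde\rho-B\tilde x\Big(\tan\frac{\tilde t}2+\tan\frac{\tilde\beta}2\Big).$$

By (13), $\tilde t+\tilde\beta=\delta_b(\tilde\theta)$, so $\tilde\theta>0$. Also $\tilde t-\tilde\alpha=\delta_r(\tilde\theta)$. The addition formula for the tangent and (12) now give

$$B\Big(\tan\frac{\tilde t}2+\tan\frac{\tilde\beta}2\Big)<B\tan\frac{\delta_b(\tilde\theta)}2<A\tan\frac{\delta_r(\tilde\theta)}2<A\Big(\tan\frac{\tilde t}2-\tan\frac{\tilde\alpha}2\Big).$$

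Together the last two displays prove the lemma. ∎

**Corollary 4.** *No admissible planar element with $0<t<\pi$ satisfies $T\zeta=R\zeta$.*

*Proof.* For such an element, $y=x+h\tan\alpha=-x+h\tan\beta$ with $x,h>0$. So $\beta>\alpha$. By (14) this forces $\gamma>0$, and hence $\alpha>0$. Lemma 3 then gives $V(\zeta)>V(\zeta)$. ∎

## 5. The standard solutions

Let $F$ be $T$ or $T^{-1}$, and let $L=DF(0)$. By (5), $L$ is diagonalizable with eigenvalues $-q,1,-1/q$. Its $(-q)$-eigenspace is parametrized by $\iota s=(s,0,Us)$, $s\in\mathbb R^{N-1}$, for a scalar $U$. For $F=T$,

$$U=\frac{A-1}{\rho_0}-\frac{(1+q)AB}{d_0(A-B)}. \tag{15}$$

The next lemma is Poincaré's classical parametrization of an invariant manifold; see [CFL]. We include the proof because we need uniform constants. "Equivariant" refers to $O(N-1)$.

**Lemma 5.**

(a) *For small $s$, the limit $\Gamma(s)=\lim_{i\to\infty}F^{-i}((-q)^i\iota s)$ exists. It is analytic and equivariant, and*

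$$F(\Gamma(s))=\Gamma(-qs),\qquad|\Gamma(s)-\iota s|\le K|s|^2 .$$

*More precisely, suppose that on the complex ball $|z|<r_0$ the map $F^{-1}$ is holomorphic and $\Lambda$-Lipschitz, with $\Lambda q^2<1$, and that $|F^{-1}z-L^{-1}z|\le c_1|z|^2$ there. Let $\|\iota\|\le c_0$. Then the conclusions hold on the complex ball $|s|<\epsilon$ whenever*

$$K\ge\frac{c_1c_0^2q^2}{1-\Lambda q^2},\qquad K\epsilon\le c_0,\qquad2c_0q\epsilon\le r_0 .$$

(b) *If $z_{i+1}=F(z_i)$ and $|z_i|\le\epsilon'q^{3i/4}$ for all $i\ge0$, with $\epsilon'$ small enough, then $z_0=\Gamma(s)$ for some $s=O(\epsilon')$.*

*Proof.* (a) The hypotheses can always be met: choose a norm with $\|L^{-1}\|=1/q$, take $\Lambda=q^{-5/4}$, and take $r_0$ small.

Consider the holomorphic maps on $|s|<\epsilon$ satisfying $|\Gamma(s)-\iota s|\le K|s|^2$. They form a complete metric space under the distance $\sup|\Gamma_1(s)-\Gamma_2(s)|/|s|^2$. For such a map, $|\Gamma(-qs)|<r_0$, and

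$$|F^{-1}\Gamma(-qs)-\iota s|\le(\Lambda K+c_1c_0^2)q^2|s|^2\le K|s|^2 .$$

So the operator $\Gamma\mapsto F^{-1}\circ\Gamma(-q\,\cdot)$ preserves this space, and it contracts by the factor $\Lambda q^2$. Its iterates starting from $\iota$ are real and equivariant, and they converge to the fixed point.

(b) Use the norm and the value of $\Lambda$ just chosen. We have $z_i-L^{-1}z_{i+1}=O(\epsilon'^2q^{3i/2})$. Hence $w=\lim L^{-i}z_i$ exists, and

$$z_i-L^iw=\sum_{l\ge0}L^{-l}\big(z_{i+l}-L^{-1}z_{i+l+1}\big)=O(\epsilon'^2q^{3i/2}).$$

Thus $L^iw\to0$, so $w=\iota s$ with $s=O(\epsilon')$. Finally,

$$|z_0-\Gamma(s)|\le\Lambda^i\,|z_i-\Gamma((-q)^is)|=O(q^{i/4})\to0 .\qquad∎$$

Write $\Gamma$ for the map obtained from $F=T$, and $\Gamma^-$ for the one obtained from $F=T^{-1}$. By equivariance, the point and the normal of $\Gamma(s)$ lie in the span of $s$ and $e$. The same holds for $\Gamma^-(s)$.

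The form $\varpi=du-\xi\cdot dx$ vanishes on $\Gamma$. Indeed, $T^*\varpi=\kappa\varpi$ by (2), and $\kappa(0)=1$ because $DT(0)$ preserves $du$. So pulling back $\Gamma^*\varpi$ by $s\mapsto-qs$ multiplies it by $\kappa\circ\Gamma$. A lowest nonzero Taylor term of $\Gamma^*\varpi$, with coefficients of degree $l$, would give $(-q)^{l+1}=1$. This is impossible.

Extend $\Gamma$ by the formula $\Gamma(s)=T^{-i}\Gamma((-q)^is)$, with $i$ large, wherever the right side is defined. The result is an injective equivariant analytic immersion on an open set, and $\nu\cdot dP=0$ on it.

Suppose that $\Gamma$ is defined on a closed ball centred at $0$, and that on this ball:

* **(S1)** $\operatorname{dir}\circ\Gamma$ is a diffeomorphism onto a cap;
* **(S2)** every $\Gamma(s)$ is admissible;
* **(S3)** $Q_b\circ\Gamma$ is an immersion.

Then the $\Gamma(s)$ are the elements of an analytic, rotationally symmetric front face. Since $Q_r\Gamma(s)=Q_b\Gamma(-qs)$, this face solves Problem B on the cap, with $\varphi$ conjugate to $s\mapsto-qs$. We call it a *standard solution*. Standard solutions with the same $(\rho_0,d_0)$ are restrictions of one another.

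Conditions (S1)–(S3) hold on small balls. For (S3), note that by (4) and (15) the horizontal part of $Q_b\circ\Gamma$ has derivative $-\frac{A+Bq}{q(A-B)}I$ at $0$. **This proves Theorem B(3).**

For a standard solution on a cap of half-angle $\Theta<\pi$, regard the quantities of §4 as functions of $t\in[0,\Theta]$, and put $\psi=\theta-t$. We have $\varphi([t])=[-\chi(t)]$, where $\chi$ is strictly increasing, $0<\chi(t)<t$ for $t>0$, and the iterates of $\chi$ tend to $0$.

**Lemma 6.** *For a standard solution, $\alpha,\beta,\theta,\psi$ vanish at $0$ and are strictly increasing. Moreover $\rho'=\rho\tan\theta$ and $\Theta<\pi/2$.*

*Proof.* The relation $P'\cdot\nu=0$ gives $\rho'=\rho\tan\theta$. Put $m_b^\perp=[\pi/2-\beta]$. Differentiating $f_b=P+\ell_b[-\beta]$ gives

$$f_b'\cdot m_b^\perp=\frac{\rho\cos\theta_b}{\cos\theta}-\ell_b\beta' .$$

The left side never vanishes, because $f_b'\ne0$ is orthogonal to $\mu_b$ while $m_b\cdot\mu_b>0$. It is negative at $t=0$ by (7), so it is negative everywhere. Hence $\beta'>0$.

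By (14), $\alpha=\delta_r\circ\delta_b^{-1}\circ\beta\circ\chi$ is strictly increasing. By (13), $\alpha+\beta=(\delta_b-\delta_r)(\theta)$ and $\psi=\theta_b+\beta$. So $\theta$ and $\psi$ are strictly increasing too. Finally, $t=\delta_b(\theta)-\beta<\pi/2$. ∎

## 6. Global uniqueness: proof of Theorem B(2)

It suffices to show that every solution is the restriction of a standard solution.

**Step 1: $M=-qI$.** Suppose instead that the $(-1/q)$-eigenspace $\mathcal U$ of $M$ is nonzero. The point $x=0$ is an interior hyperbolic fixed point of the $C^1$ local diffeomorphism $\varphi$. The unstable manifold theorem [KH, §6.2] gives a $C^1$ graph $\mathcal W$ over a neighbourhood of $0$ in $\mathcal U$ with the following properties: it is tangent to $\mathcal U$ at $0$, it is mapped into itself by $\varphi^{-1}$, and $|\varphi^{-i}x|\le Cq^{3i/4}|x|$ on it.

For small $x\in\mathcal W$, (3) and Lemma 5(b) give $\zeta(x)=\Gamma^-(s)$ with $s$ small. Then $\zeta(\varphi^{-i}x)=\Gamma^-((-q)^is)$. By equivariance, the whole backward orbit of $x$ lies on the line $\mathbb Rx$. This orbit tends to $0$ inside $\mathcal W$, so tangency forces $x\in\mathcal U$. Thus $\mathcal W$ coincides with $\mathcal U$ near $0$.

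Choose $e_1\in\mathcal U$. The $x$-component of $\Gamma^-$ is a local diffeomorphism preserving lines through $0$. Hence $c(\lambda):=\Gamma^-(\lambda e_1)$ belongs to $\zeta(\Omega)$ for small $|\lambda|$.

The map $T$ sends $\zeta(\Omega)$ injectively into itself. So the relation $Tc(\lambda)=c(-\lambda/q)$ extends $c$ to a continuous injective curve $\mathbb R\to\zeta(\Omega)$. It consists of planar elements and satisfies $c(-\lambda)=Rc(\lambda)$.

Write $c(\lambda)=\zeta([t(\lambda)])$, with $t$ continuous and odd. Injectivity shows that $t$ is increasing and $t<\pi$. Let $t_\infty\in(0,\pi]$ be its limit at $+\infty$. Since $\Omega$ is compact, $[t_\infty]\in\Omega$. Passing to the limit in $Tc(\lambda)=Rc(\lambda/q)$ gives

$$T\zeta([t_\infty])=R\zeta([t_\infty]).$$

If $t_\infty<\pi$, this contradicts Corollary 4. If $t_\infty=\pi$, then $\varphi$ fixes $-e$, which contradicts Lemma 1.

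**Step 2: the basin of $e$.** By Step 1, $e$ is an attracting fixed point. Its basin

$$\mathcal B=\{\omega\in\Omega:\varphi^i(\omega)\to e\}$$

is therefore open in $\Omega$. By Lemma 5(b), $\zeta=\Gamma\circ\mathbf s$ near $e$, for a $C^1$ map $\mathbf s$ with $\mathbf s(e)=0$ and $\mathbf s\circ\varphi=-q\mathbf s$. The formula $\mathbf s=(-q)^{-i}\mathbf s\circ\varphi^i$ extends $\mathbf s$, and both identities, to all of $\mathcal B$.

Let $\mathcal B_0$ be the component of $\mathcal B$ containing $e$. Then $J=\{|\mathbf s(\omega)|:\omega\in\mathcal B_0\}$ is an interval containing $0$. We have

$$\operatorname{dir}\circ\Gamma\circ\mathbf s=\mathrm{id},\qquad Q_b\circ\Gamma\circ\mathbf s=f_b .$$

So at each point $\mathbf s(\omega)$, the element $\Gamma$ is admissible, $\operatorname{dir}\circ\Gamma$ is a local diffeomorphism, and $Q_b\circ\Gamma$ is an immersion. By equivariance, the same holds at every $s$ with $|s|\in J$.

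In particular $\operatorname{dir}\Gamma(\lambda e_1)=[t(\lambda)]$, where $t(0)=0$ and $t'>0$ on $J$. As long as $t(\lambda)<\pi$, the ball of radius $\lambda$ satisfies (S1)–(S3), and Lemma 6 then gives $t(\lambda)<\pi/2$. By continuity, every positive $\lambda\in J$ is the radius of a standard solution.

**Step 3: the basin is all of $\Omega$.** Suppose $J=[0,\infty)$. The elements $\Gamma(\lambda e_1)$ lie in the compact set $O(N-1)\zeta(\Omega)$. This set consists of admissible elements and lies in the domain of $T$. By Lemma 6, $t$, $\theta$ and $\rho$ are monotone in $\lambda$. So $\Gamma(\lambda e_1)$ converges as $\lambda\to\infty$, to an element with $0<t\le\pi/2$. Since $T\Gamma(\lambda e_1)=R\Gamma(q\lambda e_1)$, the limit contradicts Corollary 4.

Hence $J$ is bounded. It follows that $\varphi^i=\operatorname{dir}\Gamma((-q)^i\mathbf s)$ tends to $e$ uniformly on $\mathcal B_0$, and therefore on its closure. Thus $\mathcal B_0$ is closed. It is also open, since $\Omega$ is locally connected. So $\mathcal B_0=\Omega$.

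Now $J$ is compact, and the given solution is the restriction of the standard solution of radius $\max J$. ∎

## 7. Necessity in Theorem A

Lemma 2 gives $e\in\operatorname{int}\Omega$. Write $n=n_r$. By §6, it remains to show that no standard solution reaches the angle $t$ with $n\cos t=1$. We first derive three inequalities that hold for all $t\in(0,\Theta]$.

**First**, by Lemmas 3 and 6, $V$ strictly decreases along $t,\chi(t),\chi^2(t),\dots$. This sequence tends to $0$, where $V=\rho_0$. Hence

$$V>\rho_0. \tag{16}$$

**Second**, (13) gives $\psi+\alpha=\theta_r$, so $n\sin\psi\le n\sin(\psi+\alpha)=\sin\theta<1$. Put $W=\sqrt{1-n^2\sin^2\psi}$. Since $\rho'=\rho\tan\theta$ and $\psi'\ge0$,

$$\big(\log(\rho\cos\theta)\big)'=-\psi'\tan\theta\le-\psi'\,\frac{n\sin\psi}{W}=\big(\log(n\cos\psi+W)\big)' .$$

Integrating from $0$ gives

$$\rho_0\ge\frac{(n+1)\rho\cos\theta}{n\cos\psi+W}. \tag{17}$$

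**Third**, by (14), Lemma 6 and $\delta_b'<1$,

$$\delta_b(\gamma)=\beta(\chi(t))<\beta(t)=\delta_b(\theta)-t<\delta_b(\theta-t)=\delta_b(\psi).$$

So $\gamma<\psi$, and hence $\alpha<\delta_r(\psi)$. Therefore

$$0<\alpha<\psi<\frac\pi2,\qquad n\sin(\psi-\alpha)>\sin\psi. \tag{18}$$

Now suppose $n\cos t=1$. Then $A(1-\cos t)=1$ and $A\sin^2t=(n+1)/n$. Also

$$\sin(\psi+\alpha)-\sin\psi=\sin\theta\cos t-\sin(\theta-t)=\cos\theta\sin t .$$

Using (11), we obtain

$$V=A\rho\sin t\,\tan\frac\alpha2=\frac{(n+1)\rho\cos\theta}{n\cos\psi+n\cos(\psi+\alpha)} .$$

Comparison with (16) and (17) gives $0<n\cos(\psi+\alpha)<W$. Squaring yields

$$1-n^{-2}<\sin^2(\psi+\alpha)-\sin^2\psi=\sin\alpha\,\sin(2\psi+\alpha).$$

On the other hand, (18) gives

$$\sin\alpha\,\sin(2\psi-\alpha)=\sin^2\psi-\sin^2(\psi-\alpha)<(1-n^{-2})\sin^2\psi .$$

Combining the two,

$$\sin(2\psi-\alpha)<\sin^2\psi\,\sin(2\psi+\alpha). \tag{19}$$

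If $\psi\le\pi/4$, then $\sin(2\psi-\alpha)>\sin\psi$, so (19) fails. If $\psi>\pi/4$, then $\sin(2\psi-\alpha)>0$ and

$$\sin(2\psi-\alpha)-\sin(2\psi+\alpha)=-2\cos2\psi\,\sin\alpha>0,$$

so (19) fails again. This contradiction proves $\Theta<\arccos(1/n_r)$. ∎

## 8. Sufficiency in Theorem A

By scaling, take $\rho_0=1$ and $d_0=1/k$. Write $T_k$ and $\Gamma_k$ to show the dependence on $k$. By (6) and (15), as $k\to0$,

$$\frac qk\to\frac1{4k_*},\qquad U\to A-1. \tag{20}$$

We show that $\Gamma_k$ converges to Descartes' hyperboloid for the red light,

$$n_ru-|P|=n_r-1,\qquad\text{that is,}\qquad\rho(\omega)=\frac{n_r-1}{n_r\,\omega\cdot e-1}.$$

This surface is a graph over $\mathbb R^{N-1}$, with normal in the direction $n_re-\omega$. Let $\mathcal H(x)$ be its element above $x$. Then $\operatorname{dir}\circ\mathcal H$ is a diffeomorphism from $\mathbb R^{N-1}$ onto the open cap $\{\omega\cdot e>1/n_r\}$.

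**Lemma 7.** *In the coordinates $z$, the map $\mathcal G(k,w)=T_k^{-1}(kw)$ extends analytically to a neighbourhood of $\{0\}\times\mathbb R^{2N-1}$. For $w=(X,Z,\Xi)$,*

$$\mathcal G(0,w)=\mathcal H\Big(\frac{A-B}{AB}\,\eta\Big),\qquad\eta=(B-1)X-\Xi .$$

*Proof.* In this proof, $O(k^i)$ denotes $k^i$ times a function of $(k,w)$ that is analytic near $\{0\}\times\mathbb R^{2N-1}$. Recall that $T_k^{-1}=\Phi_r^{-1}\circ\Phi_b$.

The directions $m_b$ and $\mu_b$ of the element $kw$, and the red direction $m_r$ determined by the normal $\mu_b$, do not depend on $d_0$. By (4),

$$m_b=(k\eta/B,\,1)+O(k^2),\qquad m_r=(k\eta/A,\,1)+O(k^2).$$

It follows that

$$\ell_b=\frac{(n_b-1)/k+O(k^2)}{n_b-1+O(k^2)}=\frac1k+O(k),\qquad Q=\Big(\frac\eta B,\,1+\frac1k\Big)+O(k).$$

Put $\ell_r=1/k+l$. The new front point is $P=Y-lm_r$, where

$$Y=Q-\frac{m_r}k=\Big(\frac{A-B}{AB}\eta,\,1\Big)+O(k).$$

Equation (1) becomes

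$$|Y-lm_r|+n_rl=1+O(k).$$

At $k=0$ this says exactly that $P$ is the point of the hyperboloid above $\frac{A-B}{AB}\eta$. The $l$-derivative of the left side is at least $n_r-1>0$, so the analytic implicit function theorem applies. The new normal has the direction of $n_rm_r-P/|P|$. It is analytic in $(k,w)$, and at $k=0$ it is the normal of the hyperboloid. ∎

**Lemma 8.** *On each closed ball in $\mathbb R^{N-1}$, the map $\Gamma_k$ is defined for small $k$, and $\Gamma_k\to\mathcal H$ in $C^1$.*

*Proof.* We have $T_k^{-1}(z)=\mathcal G(k,z/k)$, and $\mathcal G$ is holomorphic near $(0,0)$. So for small $k$ the hypotheses of Lemma 5(a) hold in the Euclidean norm. We may take $r_0$ to be a fixed multiple of $k$, with $\Lambda=O(1/k)$, $c_1=O(1/k^2)$ and $c_0=O(1)$.

Since $q=O(k)$, the constants $K$ and $\epsilon$ can be chosen independently of $k$. By (20),

$$\frac{\Gamma_k(-qs)}k=-\frac qk\,\iota s+O\Big(\frac{q^2}{k}|s|^2\Big)\longrightarrow w(s):=-\frac1{4k_*}\big(s,\,0,\,(A-1)s\big).$$

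The convergence is locally uniform on $\mathbb C^{N-1}$, so the derivatives converge too.

For $w=w(s)$ we have $\eta=(A-B)s/(4k_*)$, and thus $\frac{A-B}{AB}\eta=s$. By Lemma 7,

$$\Gamma_k(s)=\mathcal G\big(k,\Gamma_k(-qs)/k\big)\longrightarrow\mathcal H(s)$$

in $C^1$ on real compact sets. ∎

Let $\Omega$ satisfy the conditions of Theorem A. Choose a closed ball centred at $0$ whose image under $\operatorname{dir}\circ\mathcal H$ contains $\Omega$ in its interior. We verify (S1)–(S3) on this ball for small $k$.

**(S1).** By Lemma 8 and equivariance, $\operatorname{dir}\circ\Gamma_k$ is a diffeomorphism onto a cap containing $\Omega$.

**(S2).** On the hyperboloid, $\omega\cdot\nu>0$ and $m_r=e$. By (13),

$$t=\delta_r(\theta),\qquad\beta=\delta_b(\theta)-\delta_r(\theta),\qquad0\le\theta<\pi/2. \tag{21}$$

So $0\le\beta<\delta_b(\pi/2)$, and $n_jm_j\cdot e>1$ for both colours. These strict inequalities persist for $\Gamma_k$. Also $k\ell_j\to(n_j-1)/(n_j-m_j\cdot e)>0$ uniformly, so $\ell_j>0$ for small $k$.

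**(S3).** By (21), $d\beta/dt>0$ on the hyperboloid, and $0<\beta<\pi/2$ off the axis. Hence the equivariant map $m_b\circ\mathcal H$ is an immersion into $S^{N-1}$. In $C^1$,

$$k\,Q_b\circ\Gamma_k\longrightarrow\Big(\frac{n_b-1}{n_b-m_b\cdot e}\,m_b\Big)\circ\mathcal H .$$

The limit is an immersion, because its radial projection to the sphere is one. So $Q_b\circ\Gamma_k$ is an immersion for small $k$.

We thus obtain a standard solution on a cap containing $\Omega$. Its map $\varphi$ sends $\operatorname{dir}\Gamma_k(s)$ to $\operatorname{dir}\Gamma_k(-qs)$, and so tends uniformly to $e$ as $k\to0$. Since $e\in\operatorname{int}\Omega$, we have $\varphi(\Omega)\subset\Omega$ for all small $k$. The restriction to $\Omega$ therefore solves Problem B. This completes the proof of Theorem A. ∎
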